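# Credible Optimal Auctions Without Collateral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarpour and Li showed that the only optimal, truthful and credible auction is the ascending auction. Later work obtained fast auctions with these properties by making bidders post collateral. We show that collateral is unnecessary once prices may be random. For every matroid and all independent priors with finite means, we give an optimal, truthful, credible auction that uses no deposit and no ledger. Every price lies between zero and the bid, and each bidder makes at most two offers in expectation. Under private communication, matroids are exactly the environments in which such an auction can avoid ever charging more than the bid. For finite priors, three offers per bidder suffice on a matroid, and outside matroids no protocol of any length suffices. If individual rationality is required only in expectation over the auction's coins, every downward-closed environment has an optimal, truthful, credible *sealed-bid* auction.

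## 1. Introduction

An auction is *credible* if the seller cannot gain from a deviation that no individual bidder can detect, such as inventing a rival bid. The central question is whether an auction can be credible, truthful, revenue-optimal and fast at once.

### Previous results

Akbarpour and Li [AL20] proved a trilemma for deterministic protocols with symmetric bidders in which only winners pay. The first-price auction is the only credible optimal sealed-bid auction. The ascending auction, whose length grows with the number of possible values, is the only credible optimal truthful one. Their supplement also treats matroids and a public-good setting.

Four papers obtain speed by having bidders commit to their bids and post a deposit, which is lost if the commitment is not opened.

| Work | Feasibility | Priors | Rounds | Requires |
|---|---|---|---|---|
| Ferreira, Weinberg [FW20] | one item | monotone hazard rate | 2 | deposits |
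| Essaidi, Ferreira, Weinberg [EFW22] | one item | i.i.d., finite monopoly price | $O(1)$ expected | deposits growing with bids |
| Chitra, Ferreira, Kulkarni [CFK24] | one item | strongly regular | 2 | deposits, broadcast |
| Ganesh, Zhang [GZ25] | matroid | strongly regular | 2 | deposits, ledger |
| [GZ25] | matroid | general | $O(1)$ expected | growing deposits, ledger |

The two-round auction fails for some regular priors, whatever the deposit [FW20, CFK24]. It also fails for every non-matroid constraint [GZ25]. Both failures concern that particular auction.

Recent work on polymatroid markets [L+26] again uses the ascending and deposit-based formats. Other approaches assume a non-colluding third party [NPS99] or commitments that can be forced open after a delay [BN00]. We use neither.

### The idea

The deposit-based auctions let a bidder verify the competition, and then punish fake competitors who withdraw. Our bidders verify nothing about the competition. Instead, prices are designed so that under *every* seller strategy, expected revenue equals expected virtual welfare. The seller then prefers Myerson's allocation of his own accord.

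Consider one item and i.i.d. regular values with reserve $r$. A bidder with bid $b\ge r$ first offers $\min(b,r/U)$, where $U$ is uniform on $(0,1)$ and hidden from both parties. If she is outbid at an offer $y<b$, she offers $\min(b,y/U')$ with a fresh $U'$. If she is outbid at $b$, she leaves. **The winner pays her bid if her winning offer equals her bid, and pays nothing otherwise.**

If her critical bid is $\tau<b$, she pays $b$ with probability $\tau/b$. In expectation, this is a second-price auction. The seller cannot tell whether an offer is her last, and this removes his gain from inventing a rival.

Lowering a bid at random and compensating with a rebate is an idea of Babaioff, Kleinberg and Slivkins [BKS15]. They used it to compute truthful payments from one call to an allocation rule, at some loss in the objective. We use it to obtain credibility, and we remove the loss.

## 2. Model and results

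There are $n$ risk-neutral bidders with independent values $v_i\sim D_i$ on $[0,\infty)$. All priors have finite means. The feasible sets of winners form a nonempty downward-closed family $\mathcal F\subseteq 2^{[n]}$. Bidder $i$ has utility $v_ix_i-p_i$, where $x_i\in\{0,1\}$.

As in [AL20], all communication is private, between the seller and one bidder. We model the cryptography on each channel by an ideal two-party functionality, called a **proxy**.

A proxy is a public randomized program with private coins. It takes a bid $b_i$ from bidder $i$ and then converses with the seller, specifying which messages he may send. The conversation ends with a binding outcome $(x_i,p_i)$. Different proxies have independent coins and never communicate. In particular, a proxy cannot check anything the seller says about other bidders. Section 8 explains how the two parties run a proxy themselves.

A *seller strategy* is any adaptive, randomized way of conducting the $n$ conversations that almost surely finishes them with a feasible set of winners. This includes inventing rivals, misreporting $\mathcal F$, and telling different stories to different bidders.

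An *auction* consists of the proxies and an honest seller strategy. It is:

- **truthful** if, for all $v_i$ and $b_{-i}$, bidding $v_i$ against the honest seller maximizes $i$'s expected utility over the coins, and this utility is nonnegative;
- **optimal** if its expected revenue is $\mathrm{OPT}$, the optimum over Bayesian incentive compatible (BIC), interim individually rational mechanisms run by a trusted seller;
- **credible** if, against truthful bidders, no seller strategy has higher expected revenue than the honest one;
- **pointwise IR** if $p_i\le b_ix_i$ in every run.

Our seller has all the undetectable deviations of [AL20], and possibly more. Our impossibility proof uses only an undetectable one.

A *round* is a batch of messages to distinct proxies, together with their replies. Closing messages that only settle the outcome are not counted. An *offer* is a reply consisting of a number that is at most the bid.

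**Theorem 1.** If $\mathcal F$ is a matroid, then for all priors there is a truthful, optimal, credible auction with $0\le p_i\le b_ix_i$ in every run. Each bidder makes at most two offers in expectation. The number $R$ of rounds satisfies
$$\Pr[R>s]\le n\,2^{1-s},\qquad \mathbb E R\le\log_2 n+3 .$$
If negative prices are allowed, there is a pointwise IR variant with $\mathbb ER\le3$. Both auctions remain truthful when a bidder may walk away, without penalty, at any time before her price is disclosed.

**Theorem 2.** Suppose messages are finite strings. For downward-closed $\mathcal F$, the following are equivalent.

(a) $\mathcal F$ is a matroid.

(b) For all finitely supported priors, there is a truthful, optimal, credible, pointwise IR auction in which each bidder makes at most three offers in every run.

(c) For all finitely supported priors, there is a BIC, optimal, credible, pointwise IR auction, of any length.

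Negative prices are allowed in (b) and (c). The next two theorems show that relaxing either pointwise IR or exact optimality removes the matroid barrier.

**Theorem 3.** For every downward-closed $\mathcal F$ and all priors, there is a truthful, optimal, credible auction in which each bidder sends one message: her bid, in the clear. Only winners make or receive transfers. The only cryptography is one commitment from the seller to each bidder.

**Theorem 4.** For every downward-closed $\mathcal F$, all priors and every $\varepsilon>0$, there is a one-round, truthful, credible, pointwise IR auction with revenue at least $(1-\varepsilon)\mathrm{OPT}$.

Theorem 3 achieves all three properties of the trilemma together. It does not contradict [AL20], whose protocols have no hidden randomness or commitments.

These results have two costs relative to the deposit-based auctions. Prices are random, so truthfulness relies on risk neutrality. Also, Theorems 1, 2 and 4 use secure two-party computation, a stronger tool than commitments. In Theorems 1–3 the allocation is not random: it is always Myerson's.

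## 3. Virtual values and balance

We need a form of Myerson's ironing [Mye81] that allows atoms and gaps. Our constructions ignore bidders whose value is almost surely zero. Fix one other bidder and write $Q(t)=\Pr[v\ge t]$. Define
$$T=\{t:\ t\text{ maximizes }s\mapsto(s-c)Q(s)\text{ for some }c\in[0,t]\}.$$

**Lemma 1.** The set $T$ is closed and unbounded, and $r=\min T>0$. Let $\rho(b)=\max\{t\in T:t\le b\}$ for $b\ge r$, and $\rho(b)=0$ for $b<r$. There is a nondecreasing function $\psi$ with $0\le\psi(b)=\psi(\rho(b))\le b$ such that
$$\mathbb E[\psi(v)\mathbf 1\{v\ge t\}]\ge tQ(t)\quad\text{for all }t\ge0,\ \text{with equality for }t\in T.\tag{1}$$

*Proof.* For $c\ge0$, let $\Pi(c)=\sup_{s\ge 0}(s-c)Q(s)$. Since $Q$ is upper semicontinuous and $sQ(s)\to0$, there is a smallest maximizer $\mu(c)$ in $[c,\infty)$. The function $\Pi$ is convex and Lipschitz, tends to zero, and has subgradient $-Q(\mu(c))$ at $c$. Hence
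$$\Pi(c)=\int_c^\infty Q(\mu(a))\,da .$$

The function $\mu$ is nondecreasing. Otherwise, take $c<c'$ with $\mu(c')<\mu(c)$. Adding the two optimality inequalities, of which the one at $c$ is strict, gives $Q(\mu(c))>Q(\mu(c'))$. This is impossible.

The set $T$ contains every $\mu(c)$, so it is unbounded. It omits $0$ because $\Pi(0)>0$. It is closed because $\Pi$ is continuous and $Q$ is upper semicontinuous.

Let $\psi(b)$ be the length of the interval $\{c\ge0:\mu(c)\le b\}$. The stated properties of $\psi$ follow from $\mu(c)\in T$ and $\mu(c)\ge c$. By Fubini's theorem,
$$\mathbb E[\psi(v)\mathbf 1\{v\ge t\}]=\int_0^\infty\min\{Q(t),Q(\mu(a))\}\,da=\min_{c\ge0}\big(cQ(t)+\Pi(c)\big),$$
where the minimum is attained at $c=\psi(t)$. Each term $cQ(t)+\Pi(c)$ is at least $tQ(t)$, with equality when $t$ is a maximizer for $c$. ∎

For a regular prior, $T=[r,\infty)$ and $\psi$ is the positive part of the usual virtual value.

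Write $B=\rho(b)$ for the *rounded bid*. An *upper set* is a subset $W\subseteq T$ that is closed upward in $T$. For nonempty $W$, put $\tau(W)=\inf W$. Then $\rho(b)\in W$ if $b>\tau(W)$, and $\rho(b)\notin W$ if $b<\tau(W)$. Taking a limit in (1) gives, for a truthful bidder,
$$\mathbb E\big[(\tau(W)-\psi(B))\,\mathbf 1\{B\in W\}\big]=0.\tag{2}$$
When $W$ is empty, expressions multiplied by $\mathbf 1\{B\in W\}$ are zero.

*Myerson's allocation* $x^*$ maximizes $\sum_i\psi_i(b_i)x_i$ over feasible sets of bidders with $b_i\ge r_i$. Ties are broken by a fixed order on sets or, for matroids, by the greedy rule of Section 4. The allocation is monotone. So the bids in $T_i$ with which $i$ wins form an upper set $W_i=W_i(b_{-i})$.

An auction *implements Myerson's auction* if, at every bid profile, the honest run has
$$x_i=\mathbf 1\{B_i\in W_i\},\qquad \mathbb E p_i=\tau(W_i)\,x_i .$$
Such an auction is truthful. By (2), its revenue is $\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}\psi_i(v_i)$.

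In any BIC, interim individually rational mechanism, a bidder's interim allocation is a mixture of posted-price allocations, and her expected payment is at most that of the mixture [Mye81]. So (1) gives $\mathbb Ep_i\le\mathbb E[\psi_i(v_i)x_i]$. Therefore
$$\mathrm{OPT}=\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}\psi_i(v_i).\tag{3}$$

Call an auction **balanced** if $\mathbb Ep_i=\mathbb E[\psi_i(v_i)x_i]$ for every $i$ under every seller strategy, when bidders are truthful. By (3), no seller strategy in a balanced auction earns more than $\mathrm{OPT}$. We have proved:

**Lemma 2.** A balanced auction that implements Myerson's auction is truthful, optimal and credible.

## 4. Ladders on a matroid

A **ladder proxy** with $B\in T$ secretly draws finitely many offers in $T$,
$$Y_1<\dots<Y_K=B,$$
with associated prices $P_1,\dots,P_K$. We require $|P_k|\le CB$ for a constant $C$. If $b<r$, it sets $K=0$. The seller has three commands.

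- NEXT voids the current offer and shows the next one, without its price. If none remains, the bidder *exits* with outcome $(0,0)$.
- ACCEPT, at offer $k$, ends the conversation with outcome $(1,P_k)$.
- DISMISS ends it with outcome $(0,0)$.

We want two properties, one for the bidder and one for the seller.

**(P)** For every $B\in T$ and every upper set $W\ni B$, the first offer in $W$ has expected price $\tau(W)$.

**(V)** When $b\sim D$, for every $k$ and every bounded measurable $H$,
$$\mathbb E\big[\mathbf 1\{K\ge k\}\,H(Y_1,\dots,Y_k)\,(P_k-\psi(B))\big]=0 .$$

**Lemma 3.** An auction whose ladder proxies satisfy (V) is balanced.

*Proof.* Fix a seller strategy and a bidder $i$. Condition on the seller's coins and on all other bidders' values and coins. These are independent of $i$'s value and ladder. On $\{K\ge k\}$, the indicator that $i$'s $k$th offer is accepted is now a function of $Y_1,\dots,Y_k$. Apply (V) and sum over $k$. The sum converges absolutely, because at most one offer is accepted and $B$ has finite mean. ∎

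Now let $\mathcal F$ be a matroid. Give an offer or bid $y$ of bidder $i$ the *key* $(\psi_i(y),i)$, ordered lexicographically. The *greedy basis* of a set consists of its elements that are not spanned by its elements of larger key. Myerson's allocation is the greedy basis of $N=\{i:b_i\ge r_i\}$ at the rounded bids.

The honest strategy is a jump-bid analogue of the ascending auction of [BdVSV11].

1. Send NEXT to everyone.
2. Let $A$ be the set of bidders with a current offer. If $A$ is independent, accept all these offers and stop.
3. Otherwise, compute the greedy basis of $A$ at the current offers. *Reject* every other member of $A$ by sending NEXT, and return to step 2.

**Lemma 4.** This procedure rejects only offers outside $W_i$ and accepts only offers in $W_i$. Hence, under (P), it implements Myerson's auction.

*Proof.* The procedure ends because ladders are finite.

Suppose $i$'s offer $y$ is rejected. Then $i$ is spanned by bidders whose current offers have larger keys. Their rounded bids are at least those offers, so $i$ would also lose by bidding $y$ against $b_{-i}$. Thus $y\notin W_i$.

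Suppose $i$'s offer $y$ is accepted, and let $A$ be the final set. Every offer made in the run is at most the corresponding entry of the profile $(y,B_{-i})$. Each $j\in N\setminus A$ was rejected at the offer $B_j$, so by the preceding argument $j$ loses at this profile. The greedy basis of $N$ at this profile is therefore contained in $A$. Since $A$ is independent, that basis equals $A$. Thus $y\in W_i$.

It follows that $i$ is accepted at her first offer in $W_i$ if there is one, and exits otherwise. There is one exactly when $B_i\in W_i$. Property (P) gives the expected price. ∎

## 5. The Pareto ladder: proof of Theorem 1

Fix $\lambda\in(0,1]$. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Define
$$z_1=r,\qquad Z_k=z_kU_k^{-1/\lambda},\qquad z_{k+1}=\inf\{t\in T:t>Z_k\}.$$
These variables do not depend on the bid, and $Z_k$ increases to infinity almost surely. For $B\in T$, let $K$ be the first $k$ with $Z_k\ge B$, and set
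$$(Y_k,P_k)=\begin{cases}\big(\rho(Z_k),\ (1-1/\lambda)Z_k\big),&k<K,\\ (B,\ B),&k=K.\end{cases}$$
The offers increase strictly, and $Y_k=\min\{B,\rho(Z_k)\}$. Every price lies in $[-B/\lambda,B]$. For $\lambda=1$, every price is $0$ or $B$.

### One step

Condition on $B$ and on $U_1,\dots,U_{k-1}$, with $K\ge k$. Let $W\ni B$ be an upper set with $\tau=\tau(W)\ge z_k$. Then
$$\Pr[Y_k\in W]=(z_k/\tau)^\lambda,\qquad \mathbb E[P_k\mid Y_k\in W]=\tau.\tag{4}$$

Indeed, $\{Y_k\in W\}$ equals $\{Z_k\ge\tau\}$ up to a null set. Given this event, $\Pr[Z_k\ge s]=(\tau/s)^\lambda$ for $s\ge\tau$. So the expected price is
$$B\Big(\frac\tau B\Big)^\lambda+\Big(1-\frac1\lambda\Big)\int_\tau^B s\cdot\lambda\tau^\lambda s^{-\lambda-1}\,ds=\tau .$$
Neither quantity in (4) depends on which $B\in W$ we fixed.

### Property (P)

Suppose $B\in W$ and the first $k-1$ offers lie outside $W$. Then $K\ge k$. Also $z_k\le\tau(W)$: this is clear for $k=1$, and for $k>1$ every element of $W$ exceeds $Z_{k-1}$. So (4) applies. The first offer in $W$ has expected price $\tau(W)$, even conditional on its index $k$ and on $U_1,\dots,U_{k-1}$.

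### Property (V)

Condition on $U_1,\dots,U_{k-1}$. Put $T^{(k)}=T$ if $k=1$, and $T^{(k)}=\{t\in T:t>Z_{k-1}\}$ otherwise. The event $\{K\ge k\}$ equals $\{B\in T^{(k)}\}$. On this event, $Y_1,\dots,Y_{k-1}$ are fixed and $Y_k\in T^{(k)}$.

For $t\in T^{(k)}$, equations (4) and (2) give
$$\mathbb E\big[(P_k-\psi(B))\mathbf 1\{K\ge k,\,Y_k\ge t\}\big]=(z_k/t)^\lambda\,\mathbb E\big[(t-\psi(B))\mathbf 1\{B\ge t\}\big]=0.$$
A finite signed measure on $T^{(k)}$ that vanishes on all these rays is zero. This proves (V).

By Lemmas 2–4, the auction is truthful, optimal and credible.

### Number of rounds

Each offer is likely to be the bidder's last, whatever the prior.

**Lemma 5.** For every bounded $H=H(Y_1,\dots,Y_k)\ge0$,
$$\mathbb E[H\mathbf 1\{K>k\}]\le\lambda\,\mathbb E[H\mathbf 1\{K=k\}].$$

*Proof.* Put $G=H/Y_k$, which is bounded because $Y_k\ge r$. Put $M=\mathbb E[GZ_k\mathbf 1\{K>k\}]$. By (V) and $\psi\ge0$,
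$$\mathbb E[H\mathbf 1\{K=k\}]+(1-1/\lambda)M=\mathbb E[G\psi(B)\mathbf 1\{K\ge k\}]\ge\mathbb E[G\psi(B)\mathbf 1\{K>k\}].$$

On $\{K>k\}=\{B>Z_k\}$, the variable $G$ depends only on the $U$'s. Condition on them and apply (2) to $W=\{t\in T:t>Z_k\}$. This shows that the right side is at least $M$. Hence $M\le\lambda\,\mathbb E[H\mathbf 1\{K=k\}]$. Finally, $GZ_k\ge H$ because $Z_k\ge Y_k$. ∎

Let $\theta=\lambda/(1+\lambda)$. Taking $H=1$ gives $\Pr[K>k]\le\theta\Pr[K\ge k]$, so $\mathbb EK\le1+\lambda$.

Let $\nu_s=|A|-\operatorname{rank}A$ after round $s$. This is the number of bidders rejected next. The rank of $A$ never changes, because a basis is retained. So $\nu_{s+1}$ counts the rejected bidders who do not exit.

Fix the ladders of all bidders but $i$. On $\{K\ge k\}$, the event that $i$'s $k$th offer is rejected after round $s$ is determined by $Y_1,\dots,Y_k$. Apply Lemma 5 to its indicator and sum over $i$ and $k$. This gives $\mathbb E\nu_{s+1}\le\theta\,\mathbb E\nu_s$, and therefore
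$$\Pr[R>s]=\Pr[\nu_s\ge1]\le n\theta^{s-1}\qquad(s\ge1).$$

For $\lambda=1$,
$$\mathbb ER\le1+\sum_{j\ge0}\min\{1,n2^{-j}\}\le\log_2n+3 .$$
For $\lambda=1/n$,
$$\mathbb ER\le2+\sum_{j\ge1}n(n+1)^{-j}=3 .$$
This proves Theorem 1, apart from the statement about walking away, which is Lemma 6 in Section 8. ∎

## 6. Proof of Theorem 2

Clearly (b) implies (c).

### 6.1 On a matroid, three offers suffice

Fix a finitely supported prior, and treat any bid above its largest value as that value. The largest value belongs to $T$. Every smaller element of $T$ maximizes a profit function with positive maximum, so it is a support point. We may therefore replace $T$ by a finite set $t_1<\dots<t_m$, where $t_m$ is the largest value.

Write
$$f_j=\Pr[B=t_j],\quad Q_j=Q(t_j),\quad \psi_j=\psi(t_j),\quad \Delta_j=t_{j+1}-t_j .$$
The equalities in (1) give
$$\psi_m=t_m,\qquad f_j(t_j-\psi_j)=\Delta_jQ_{j+1}\quad(j<m).\tag{5}$$

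Put $\eta=f_m/m^2$. We describe a ladder by the indices of its offers. The lower types are given prices that satisfy (P). The top type's prices are then chosen to enforce (V).

**Type $j<m$.** For each $h<j$, use the ladder $(h,j)$ with probability $\eta$. Its prices are $t_j-\Delta_h/\eta$ and $t_j$. With the remaining probability, use the ladder $(j)$, with price $t_j$.

**Type $m$.** Use each ladder $(h,m)$ with $h<m$, and each ladder $(h,j,m)$ with $h<j<m$, with probability $\eta$. There are fewer than $m^2$ of these. With the remaining probability, use $(m)$. The last offer always has price $t_m$.

It remains to price type $m$'s earlier offers. Let $\sigma$ be an initial segment $(h)$ or $(h,j)$ that does not contain $m$, and let $k$ be its length. Let $\pi(\sigma)>0$ be the probability that type $m$'s ladder begins with $\sigma$. Define
$$e(\sigma)=\mathbb E\big[(P_k-\psi(B))\,\mathbf 1\{B<t_m,\ \text{the ladder begins with }\sigma\}\big].$$
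For type $m$, give the last offer of $\sigma$ the price
$$t_m-\frac{e(\sigma)}{f_m\pi(\sigma)}.$$

*Property (V).* At $\sigma$, type $m$ contributes $-e(\sigma)$, which cancels the other types. At a segment ending in $m$, the price is $t_m=\psi_m$.

*Pointwise IR.* We need only check that $e(\sigma)\ge0$. First, $e(h,j)=f_j\eta(t_j-\psi_j)\ge0$. Second, by (5),
$$\begin{aligned}e(h)&=f_h\big(1-(h-1)\eta\big)(t_h-\psi_h)+\sum_{h<j<m}f_j\eta\Big(t_j-\frac{\Delta_h}{\eta}-\psi_j\Big)\\&\ge(1-m\eta)\Delta_hQ_{h+1}-\Delta_h(Q_{h+1}-f_m)\\&=\Delta_h(f_m-m\eta Q_{h+1})\ \ge\ 0 .\end{aligned}$$

*Property (P).* Let $W=\{t_a,\dots,t_m\}$. Let $\bar p_j$ be type $j$'s expected price at her first offer in $W$. For $a\le j<m$,
$$\bar p_j=t_j-\sum_{h=a}^{j-1}\Delta_h=t_a .$$
Apply (V) to the events "offer $k$ is the first in $W$" and sum over $k$. Together with (1), this gives
$$\sum_{j\ge a}f_j\bar p_j=\sum_{j\ge a}f_j\psi_j=t_aQ_a .$$
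Since $f_m>0$, it follows that $\bar p_m=t_a$ as well.

Lemmas 2–4 now show that (a) implies (b). ∎

### 6.2 Outside matroids, no protocol suffices

Suppose $\mathcal F$ is not a matroid. We claim that there are a set $J$ and three bidders outside it, named $1,2,3$, such that
$$J+1+2\in\mathcal F,\quad J+3\in\mathcal F,\quad J+1+3\notin\mathcal F,\quad J+2+3\notin\mathcal F.$$

Choose feasible sets $I,I'$ with $|I|<|I'|$ that violate augmentation, with $|I\setminus I'|$ minimal. By downward closure, $I\setminus I'$ contains an element, which we call $3$. Put $J=I-3$. By minimality, $J$ can be augmented from $I'$ twice in succession. Call the added elements $1$ and $2$. Neither augments $I$, which proves the claim.

**The priors.** Bidders $1$ and $2$ each have value $10$ with probability $0.9$ and value $99$ with probability $0.1$. Bidder $3$ has value $1$. Members of $J$ have value $1000$, and all others have value $0$. We describe a profile by $(v_1,v_2)$.

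Take any BIC, optimal, pointwise IR auction. We show that it is not credible.

**Step 1: what optimality forces.** For $i\in\{1,2\}$, we have $\psi_i(10)=1/9$ and $\psi_i(99)=99$. Let $u_i$ and $X_i$ denote interim utility and allocation. Direct calculation gives
$$\mathbb Ep_i=\mathbb E[\psi_i(v_i)x_i]-u_i(10)-0.1\big(u_i(99)-u_i(10)-89X_i(10)\big).$$
Both subtracted terms are nonnegative, by IR and BIC. Every other bidder has $\psi_i(v_i)=v_i$ and $\mathbb Ep_i=\mathbb E[v_ix_i]-u_i$.

By (3), all the subtracted terms vanish, and the allocation maximizes virtual welfare almost surely. Honest runs therefore have the following properties.

- All of $J$ wins. At $(10,10)$, bidder $3$ wins and bidders $1,2$ lose. At the other profiles, bidders $1,2$ win and bidder $3$ loses.
- A bidder whose value is not $99$ has expected utility zero. By pointwise IR, she pays exactly $v_ix_i$ almost surely.
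- A bidder of value $99$ has interim utility $8.9$. By pointwise IR, her expected utility against value $10$ is at most $8.9/0.9<10$. So her expected payment there exceeds $89$.

Moreover,
$$\mathrm{OPT}=1000|J|+0.81+0.18\big(99+\tfrac19\big)+0.01\cdot198=1000|J|+20.63 .$$

**Step 2: someone is exposed first.** Serialize the honest run, so that messages are sent one at a time. The probability of a finite history $h$ factors as
$$\alpha(h)\,\ell_1(h,v_1)\,\ell_2(h,v_2).$$
Here $\ell_i(h,v_i)$ is the probability that proxy $i$ gives its replies in $h$ to the messages it receives in $h$. It changes only when proxy $i$ speaks.

Call bidder $i\in\{1,2\}$ *exposed* at $h$ if $\ell_i(h,99)=0$. Consider a run at $(10,10)$. Initially neither bidder is exposed. At the end both are: each has lost, and a bidder of value $99$ never loses. So exactly one of them is exposed first. Without loss of generality, it is bidder $1$ with probability at least $1/2$.

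**Step 3: the deviation.** The seller can simulate any proxy with any value. He samples each reply from its conditional distribution given that value and the conversation so far. He now conducts three separate runs.

*First run.* He runs the honest strategy with the real proxy $1$, simulating all the others with $v_2=10$. If he reaches a history $h$ where $1$ is exposed and $2$ is not, he continues the simulation with $v_2=99$.

If $v_1=99$, the switch never happens, and bidder $1$ pays more than $89$ in expectation. If $v_1=10$, the switch happens with probability at least $1/2$. In that case $h$ has positive probability at $(10,99)$, and the continuation is an honest run at $(10,99)$ conditioned on $h$. So bidder $1$ wins and pays $10$. Without a switch, she loses and pays nothing. This run earns at least $8.9+4.5$ in expectation.

*Second run.* He runs the honest strategy with the real proxy $2$, simulating all the others with $v_1=10$. This earns at least $8.9$ in expectation.

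*Third run.* He runs the honest strategy with all remaining real proxies, simulating $1$ and $2$. He uses the profile $(99,99)$ if either real bidder has won, and $(10,10)$ otherwise. This earns at least $1000|J|$.

The real winners form a subset of the winners of the third run, so they are feasible. Each bidder's conversation occurs with positive probability in an honest run with her true value, so the deviation is undetectable. Its expected revenue is at least
$$1000|J|+22.3>\mathrm{OPT}.$$
Hence (c) implies (a). ∎

The proof uses the seller's ability to simulate other bidders. It does not apply to protocols with a public ledger, or to those that forward one bidder's commitment to another.

## 7. Arbitrary downward-closed constraints

### 7.1 A sealed-bid auction: proof of Theorem 3

The conversation with bidder $i$ has three steps.

1. The seller hands her a sealed envelope, that is, a commitment. It contains an upper set $E_i\subseteq T_i$, possibly empty. A nonempty upper set is described by a price and one tie-breaking bit.
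2. She sends her bid $b_i$.
3. He announces $x_i$ and opens the envelope. She pays
$$p_i=\psi_i(B_i)\,x_i+n\big(\tau(E_i)-\psi_i(B_i)\big)\mathbf 1\{B_i\in E_i\}.$$

The honest seller secretly picks a uniformly random bidder $L$. He gives empty envelopes to all other bidders and collects their bids. He then gives $L$ an envelope containing $W_L(b_{-L})$ and collects her bid. Finally, he chooses Myerson's allocation.

As in [AL20], a bidder sees only her own messages and not her position in the seller's order. The commitment is hiding, so she learns nothing before bidding.

*It implements Myerson's auction.* At every bid profile,
$$p_i=x_i^*\Big(\psi_i(B_i)+n\,\mathbf 1\{L=i\}\big(\tau(W_i)-\psi_i(B_i)\big)\Big).$$
So losers pay nothing. Averaging over $L$ gives $\mathbb Ep_i=\tau(W_i)x_i^*$.

*It is balanced.* Under any seller strategy, $E_i$ is fixed before bidder $i$ has said anything. It is therefore independent of $v_i$. By (2), the second term of her payment has mean zero. Hence $\mathbb Ep_i=\mathbb E[\psi_i(v_i)x_i]$.

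Lemma 2 completes the proof. ∎

Here a realized price can be negative or can exceed the bid, although $|p_i|\le nb_i$ in honest runs. Bids must therefore be binding. Theorem 2 shows that, outside matroids, some violation of pointwise IR is unavoidable for some priors.

**Remark (multi-item auctions).** With only interim IR, envelopes work for arbitrary independent finite type spaces. Let $(x,p)$ be any dominant-strategy mechanism with nonnegative payments and interim payments $\bar p_i$. Put
$$h_i(a)=\mathbb E_{t_i}\big[p_i(t_i,a)-\bar p_i(t_i)\big].$$
An envelope is now empty or contains a profile $a$ of the other types. A bidder reporting $t_i$ pays $\bar p_i(t_i)$. If her envelope is nonempty, she also pays $n\big(p_i(t_i,a)-\bar p_i(t_i)-h_i(a)\big)$.

The extra term has mean zero for every $a$, so no deviation raises revenue. The honest seller puts the true reports $t_{-L}$ in $L$'s envelope and allocates by $x$. Bidder $i$ then pays $p_i(t)-h_i(t_{-i})$ in expectation. This preserves dominant strategies. It also preserves interim payments, because $\mathbb Eh_i(t_{-i})=0$. The zero-mean correction is in the spirit of [dAGV79].

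### 7.2 One round with pointwise IR: proof of Theorem 4

Use the Pareto ladder, but allow only one NEXT. Let $Y$ be the offer and $P$ its price, with $Y=P=0$ if $b<r$. For $s>0$,
$$\Pr[Y\ge s]\le(r/s)^\lambda Q(s),\quad\text{with equality for }s\in T.\tag{6}$$
Apply Lemma 1 to the distribution of $Y$, obtaining $T'$ and $\psi'$.

**Claim.** $T\subseteq T'$.

Let $t\in T$ be a maximizer for $c\in[0,t]$. If $c=t$, then $Q$ vanishes above $t$, and $t\in T'$ with the same $c$. Otherwise define $c'\in(c,t)$ by
$$\frac1{t-c'}=\frac1{t-c}+\frac\lambda t .$$
For $s>c'$, let $\gamma(s)=(r/s)^\lambda(s-c')/(s-c)$. Then
$$s\,(\log\gamma)'(s)=\frac{(c'-c)s}{(s-c')(s-c)}-\lambda$$
is decreasing in $s$ and vanishes at $t$. So $t$ maximizes $\gamma$. By (6), for $s>c'$,
$$(s-c')\Pr[Y\ge s]\le\gamma(s)(s-c)Q(s)\le\gamma(t)(t-c)Q(t)=(t-c')\Pr[Y\ge t].$$
For $s\le c'$, the left side is nonpositive. This proves the claim.

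For $t\in T$, equation (4), the claim and (1) give
$$\mathbb E[P\mathbf 1\{Y\ge t\}]=t\Pr[Y\ge t]=\mathbb E[\psi'(Y)\mathbf 1\{Y\ge t\}].$$
Thus $\mathbb E[P\mid Y]=\psi'(Y)$.

*Credibility.* As in Lemma 3, every seller strategy earns $\mathbb E\sum_i\psi_i'(Y_i)x_i$. The honest seller collects all offers and accepts a feasible set maximizing this sum, breaking ties by a fixed order on sets. No strategy earns more.

*Truthfulness.* Each $\psi_i'$ is nondecreasing. So, given the other offers, the offers of $i$ that would be accepted form an upper set $W$. By (4), her expected utility is
$$\mathbf 1\{B_i\in W\}\,\big(r_i/\tau(W)\big)^\lambda\,\big(v_i-\tau(W)\big).$$
Bidding $v_i$ maximizes this. Prices never exceed bids, so the auction is also pointwise IR.

*Revenue.* The honest seller earns at least as much as one who maximizes $\sum_i\psi_i(Y_i)x_i$. By Lemma 3 and $Y_i\le B_i$, that seller earns at least
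$$\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}\psi_i(Y_i)\ \ge\ \mathbb E\sum_{i:\,x_i^*=1}\psi_i(B_i)\,(r_i/B_i)^\lambda .$$
The inequality holds because, given the values, a bidder with $B_i\ge r_i$ has $Y_i=B_i$ with probability at least $(r_i/B_i)^\lambda$. By dominated convergence, the right side tends to $\mathrm{OPT}$ as $\lambda\to0$. ∎

## 8. Running the ladder without a trusted party

A proxy involves only the seller and one bidder. Finite two-party functionalities can be realized from oblivious transfer, securely against malicious parties and under composition, except that either party may abort [Kil88, IPS08]. For finitely supported rational priors, bids capped at the largest value, and $\lambda=1$, the Pareto ladder is such a functionality. As in the earlier work on credible auctions, we idealize away negligible cryptographic error and the representation of real numbers.

Aborts are the reason earlier auctions need deposits, so we check that Theorem 1 survives them. Use the following order of events. Each command is announced to the bidder. Offers are delivered only to the seller. After ACCEPT, the bidder pays $B$ and receives the good. The price $P$ is then disclosed to her, and the seller refunds $B-P$. No bidder hands over money before she has won.

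- A seller who stops before ACCEPT has in effect sent DISMISS, which our proofs already allow.
- A seller who stops after ACCEPT commits a breach that the bidder sees. Credibility excludes such deviations, just as it excludes keeping both the payment and the good.
- A bidder who stops at NEXT is treated as having exited. The run is exactly the one in which her bid was her last offer, or zero if she made none.
- A winner who does not pay forfeits only her own purchase.

Thus no bidder can stall or cancel the auction. It remains to show that a bidder cannot gain by stopping.

**Lemma 6.** In the auction of Section 5, suppose bidder $i$ sees the commands addressed to her and their round numbers. Suppose she may leave with outcome $(0,0)$ at any time before her price is disclosed. For all $b_{-i}$, if everyone else follows the protocol, it is optimal for her to bid $v_i$ and never leave.

*Proof.* Fix the other ladders, her bid, and any coins she uses herself. Consider the run in which she never leaves. If $B_i\notin W_i$, she cannot win and her utility is zero.

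Otherwise, let $k$ be the index of her first offer in $W_i$. By Lemma 4, she belongs to the greedy basis from that offer onward. Raising the key of a member of the greedy basis does not change the basis, since every nonmember is still spanned by members of larger key. By induction on rounds, all later commands are therefore the same for every value of $Y_k$ in $W_i$.

So her decision to stay until the end depends only on $k$ and $U_1,\dots,U_{k-1}$. Conditional on these, her expected price is $\tau(W_i)$, as shown in the proof of (P). Her expected utility is
$$\big(v_i-\tau(W_i)\big)\Pr[\text{she stays}]\le\max\{0,\,v_i-\tau(W_i)\}.$$
Bidding truthfully and staying attains this bound. ∎

We claim the three-offer construction of Theorem 2 only for proxies that the bidder cannot interrupt.

## 9. Open questions

Two questions about matroids remain. Can exact optimality and pointwise IR be combined with a worst-case bound on the number of offers for continuous priors? For finite priors, can a bound independent of the support size be achieved without negative prices?

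## References

- [AL20] M. Akbarpour and S. Li. Credible auctions: A trilemma. *Econometrica* 88(2):425–467, 2020, and its supplement.
- [BdVSV11] S. Bikhchandani, S. de Vries, J. Schummer and R. V. Vohra. An ascending Vickrey auction for selling bases of a matroid. *Operations Research* 59(2):400–413, 2011.
- [BKS15] M. Babaioff, R. Kleinberg and A. Slivkins. Truthful mechanisms with implicit payment computation. *Journal of the ACM* 62(2), 2015.
- [BN00] D. Boneh and M. Naor. Timed commitments. CRYPTO 2000.
- [CFK24] T. Chitra, M. V. X. Ferreira and K. Kulkarni. Credible, optimal auctions via public broadcast. AFT 2024. arXiv:2301.12532.
- [dAGV79] C. d'Aspremont and L.-A. Gérard-Varet. Incentives and incomplete information. *Journal of Public Economics* 11, 1979.
- [EFW22] M. Essaidi, M. V. X. Ferreira and S. M. Weinberg. Credible, strategyproof, optimal, and bounded expected-round single-item auctions for all distributions. ITCS 2022. arXiv:2205.14758.
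- [FW20] M. V. X. Ferreira and S. M. Weinberg. Credible, truthful, and two-round (optimal) auctions via cryptographic commitments. EC 2020. arXiv:2004.01598.
- [GZ25] A. Ganesh and Q. Zhang. Truthful, credible, and optimal auctions for matroids via blockchains and commitments. arXiv, July 2025.
- [IPS08] Y. Ishai, M. Prabhakaran and A. Sahai. Founding cryptography on oblivious transfer – efficiently. CRYPTO 2008.
- [Kil88] J. Kilian. Founding cryptography on oblivious transfer. STOC 1988.
- [L+26] L. Lovén, S. Gujar, K. Timperi, H. Mehmood, P. K. Donta, S. Tarkoma and S. Dustdar. Credibility trilemma in polymatroidal service markets. arXiv:2605.26604, 2026.
- [Mye81] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6(1):58–73, 1981.
- [NPS99] M. Naor, B. Pinkas and R. Sumner. Privacy preserving auctions and mechanism design. EC 1999.
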